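# OPTIMAL BOUNDS ON SUSY LOOP CONTRIBUTIONS TO THE $W$-PAIR PRODUCTION IN $e^+e^-$ COLLISIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the one-loop effects of superpartners on $e^+e^-\to W^+W^-$ below their production threshold, for all masses, phases and $\tan\beta$ of the minimal supersymmetric standard model (MSSM). We work at leading order in $m_W$ and to all orders in the ratio of the energy to the superpartner masses. Charginos and neutralinos change the longitudinal amplitude by at most 0.73% for left-handed electrons and 0.74% for right-handed electrons. Both constants are optimal and are given in closed form. We also bound the sfermion loops and the complete one-loop correction, including box diagrams. For right-handed electrons we find the maximum of the CP asymmetry induced by charginos and neutralinos. It exceeds 1% near threshold.

## 1 Introduction

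We study the helicity amplitudes $M_\tau^{\lambda\bar\lambda}$ for $e^-(\tau)\,e^+\to W^-(\lambda)\,W^+(\bar\lambda)$, where $\tau=\pm1$ labels the electron helicity. The relative one-loop correction to $M^{00}_\tau$ from the non-standard particles of the MSSM is written as

$$\delta_\tau=\delta_\tau^{\tilde f}+\delta_\tau^{\chi}+\delta_\tau^{\rm mix}+\delta_\tau^{H}.\tag{1}$$

The four terms come from sfermion loops, chargino and neutralino loops, loops containing both sleptons and gauginos, and the heavy Higgs doublet.

Hagiwara, Kanemura and Umeda [1], summarizing Refs. [2,3], evaluated the first two terms for selected parameter sets. They found a few times 0.1% from sfermions. From charginos and neutralinos they found about 0.7% for $\tau=-1$, about 0.1% for $\tau=+1$, and CP-violating effects of order 0.1%. Related numerical studies are in Ref. [4]. Hahn [5] computed all the diagrams and found shifts of up to 2.7% in the longitudinal cross section in a parameter scan.

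Simple analytic results exist far above threshold [2,6], and far below it, where the dimension-six matching is now complete [7,8]. The full energy dependence of the self-energy corrections has been used to study fermion pair production [9]. To our knowledge, no bound valid over the whole parameter space has been given.

We derive such bounds under two conditions.

1. We take $m_W\to0$ at fixed $s$, fixed scattering angle $\theta\ne0,\pi$, and fixed masses of the new particles. This limit describes TeV-scale superpartners at a multi-TeV collider. It does not cover the 100 GeV spectra of Ref. [1].
2. No new particle can be pair-produced, so that every new mass is at least $\sqrt s/2$.

We neglect the electron Yukawa coupling and flavour mixing. We write $s_W,c_W,t_W$ for the sine, cosine and tangent of the weak angle, and $\eta=g^2/16\pi^2$. The inequalities hold for $1/4\le t_W^2\le1/3$. For numerical values we use the couplings of Ref. [3], which give $s_W^2=0.2313$ and $\eta=0.2687\%$.

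## 2 One-loop amplitudes

As in Refs. [2,3], we expand in the couplings of the standard model (SM). The heavy loops add a gauge-invariant functional to the SM action. Its terms of dimension four or less are absorbed into the SM fields and parameters. The remainder changes the on-shell two-point functions only at relative order $m_W^2$.

By the equivalence theorem [10], $\delta_\tau$ is therefore the correction to $e^-e^+\to\omega^-\omega^+$ in the symmetric phase. Here $\omega^+$ is the Nambu–Goldstone component of the light doublet $H$. In the Born amplitude, $SU(2)$ and hypercharge exchange have weights $w_\tau$ and $1-w_\tau$, with $w_-=c_W^2$ and $w_+=0$.

Let $\psi$ be the Dirac higgsino, $\chi^A$ the gauginos, and $t^A=(gT^a,g'Y)$. With $s_\beta=\sin\beta$ and $c_\beta=\cos\beta$, the couplings are

$$\mathcal L=-\sqrt2\left[\bar\psi(s_\beta P_R+c_\beta P_L)\chi^At^AH+\tilde\ell^\dagger t^A\bar\chi^AP_L\ell\right]+{\rm h.c.},\tag{2}$$

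together with the mirror term for $e_R$. The symbols $\mu,M_1,M_2$ denote moduli. The phase of the product of the higgsino and gaugino mass parameters is $\varphi_i$, and $\kappa_i=\sin2\beta\cos\varphi_i$. The trilinear coupling of $H$ to a sfermion doublet and singlet is $A_f=y_fX_f$. Quartic scalar couplings do not contribute, because their diagrams vanish on the massless electron current.

### 2.1 Self-energies

For a particle of mass $m_a$, let $\xi_a=s/4m_a^2\le1$. With $\vartheta=\arcsin\sqrt\xi$, define

$$B(\xi)=-\int_0^1d\sigma\,\ln[1-4\xi\sigma(1-\sigma)]=2-2\vartheta\cot\vartheta,\qquad J(\xi)=\xi B'(\xi).\tag{3}$$

A Dirac fermion or complex scalar of unit charge multiplies the gauge propagator by $1-\eta\Pi_{F}$ or $1-\eta\Pi_{S}$, where

$$\Pi_F=\frac43\left[\Big(1+\frac1{2\xi}\Big)B-\frac13\right],\qquad \Pi_S=B-\frac12\Pi_F.\tag{4}$$

At $\xi=1$ the functions $B,\Pi_F,\Pi_S$ equal $2,\ 32/9,\ 2/9$.

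The Taylor coefficients of $B$ obey $b_1=2/3$ and $b_{n+1}=2n\,b_n/(2n+3)$. It follows that $B$, $\Pi_S$ and $\Pi_F-\frac85B$ have non-negative coefficients. Hence $B,\Pi_F,\Pi_S$ are increasing and convex, they vanish at $\xi=0$, and

$$\Pi_F\ge\tfrac85B,\qquad \Pi_F\ge2B-\tfrac49,\qquad \tfrac{32}9-\Pi_F\ge\tfrac43(2-B).\tag{5}$$

We also need the moments $I_n=\int_0^1d\zeta\,\zeta^nJ(\zeta^2)$. Since $1+J=\vartheta/(\sin\vartheta\cos\vartheta)$, the substitution $\zeta=\sin\vartheta$ gives

$$I_{-1}=1,\qquad I_1=\frac{\pi^2}8-\frac12,\qquad I_2=\frac23,\qquad I_3=\frac{\pi^2}{16}.\tag{6}$$

### 2.2 Vertices

Consider a triangle in which the current couples to particle $a$ and particle $b$ is exchanged. Put $z=1-x-y$, $\Delta_0=(1-z)m_a^2+zm_b^2$ and $\Delta=\Delta_0-xys$. By the Ward identity, the wave-function factors subtract each vertex at $s=0$.

For the fermion loop at the Higgs vertex, let $p,p'$ be the Higgs momenta, $k=l+p$ and $k'=l+p'$. The trace is

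$$2\left[k'^\mu\,k\!\cdot\! l+k^\mu\,k'\!\cdot\! l-l^\mu(k\!\cdot\! k'-m_a^2)+\kappa\, m_am_b(k+k')^\mu\right].$$

After the shift $l=L-xp-yp'$, the coefficient of $(p+p')^\mu$ is

$$\tfrac12(1+3z)L^2-(1+z)xys-(1-z)m_a^2+2\kappa z\,m_am_b .$$

For a scalar loop this coefficient is $z$. At the electron vertex the coefficient of $\gamma^\mu$ is $-L^2/2$ if $a$ is the slepton, and $-L^2/2+xys+m_a^2$ if $a$ is the gaugino.

Up to terms that cancel in the subtraction, the loop integration replaces $1$ by $1/\Delta$ and $L^2$ by $2\ln\Delta$. Including the sign of the closed fermion loop, we obtain

$$\begin{aligned}
h_S(m_a,m_b)&=\int dx\,dy\;z\Big(\frac1\Delta-\frac1{\Delta_0}\Big),\\
h_F(m_a,m_b)&=\int dx\,dy\,\Big\{(1+3z)\ln\frac{\Delta_0}\Delta+(1+z)\frac{xys}\Delta+\big[(1-z)m_a^2-2\kappa zm_am_b\big]\Big(\frac1\Delta-\frac1{\Delta_0}\Big)\Big\},\\
e_S(m_a,m_b)&=\int dx\,dy\,\ln\frac{\Delta_0}\Delta,\\
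e_F(m_a,m_b)&=e_S(m_a,m_b)+\int dx\,dy\,\Big(1+\frac{m_a^2}{\Delta_0}\Big)\frac{xys}\Delta .
\end{aligned}\tag{7}$$

Each function is multiplied by $1/16\pi^2$, by the squared coupling, and by the fraction of the external charge carried by $a$.

For a doublet, the squared coupling is $3g^2/2$ in a wino loop and $g'^2/2$ in a bino loop. Since $T^aT^bT^a=-T^b/4$, the isospin fractions in a wino loop are $-1/3$ for the doublet and $4/3$ for the wino. Therefore

$$\begin{aligned}\frac{\delta_-^\chi}{\eta c_W^2}={}&-\Pi_F(\xi_2)-\frac{1+t_W^4}2\Pi_F(\xi_\mu)+2h_F(M_2,\mu)\\&-\frac{1-3t_W^2}2h_F(\mu,M_2)+\frac{t_W^2(1+t_W^2)}2h_F(\mu,M_1),\end{aligned}\tag{8}$$

$$\frac{\delta_+^\chi}{\eta}=-\frac{t_W^2}2\Pi_F(\xi_\mu)+\frac32h_F(\mu,M_2)+\frac{t_W^2}2h_F(\mu,M_1).\tag{9}$$

For the sfermions,

$$\begin{aligned}\delta_\tau^{\tilde f}={}&-\eta\sum_j\big[w_\tau(T^3_j)^2+(1-w_\tau)t_W^2Y_j^2\big]\Pi_S(\xi_j)\\&+\sum_f\frac{N_c|A_f|^2}{16\pi^2}\big[c_{f\tau}\,h_S(m_{fL},m_{fR})+(1-c_{f\tau})\,h_S(m_{fR},m_{fL})\big].\end{aligned}\tag{10}$$

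Here $j$ runs over all complex sfermion fields, and $c_{f\tau}=w_\tau+(1-w_\tau)q_f$. The hypercharge fraction $q_f$ of the doublet is $-1/3$, $1/3$ and $-1$ for up squarks, down squarks and sleptons. The first line of Eq. (10), applied to the heavy Higgs doublet, gives $\delta^H_\tau$.

### 2.3 Boxes

We use the crossed process $e(k)H(p)\to e(k')H(p')$, with $(k+p)^2=t$. The fermion line passes through gaugino $i$, the higgsino and gaugino $j$. Their momenta are $k_1,k_2,k_3$ and their Feynman parameters are $x,z,y$. The slepton has mass $\tilde m$ and parameter $w$.

Apart from phases, the numerator is

$$s_\beta^2\not k_3\not k_2\not k_1+c_\beta^2M_iM_j\not k_2+s_\beta c_\beta\,\mu\,(M_i\not k_3+M_j\not k_1).$$

Between the spinors, the shift of the loop momentum gives $\not k_{1,3}\to-z\not p$ and $\not k_2\to(1-z)\not p$, while

$$\not k_3\not k_2\not k_1\to\big[-\tfrac12(1+3z)L^2+(1+z)xys+z^2wt\big]\not p .$$

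Adding the two orders of $i$ and $j$ leaves the real parts of the phase factors. With $\Delta=xM_i^2+yM_j^2+z\mu^2+w\tilde m^2-xys-zwt$, the box function is the simplex integral

$$\begin{aligned}D_{ij}(t)=\int d^3x\,\Big\{&s_\beta^2\Big[\frac{1+3z}\Delta+\frac{(1+z)xys+z^2wt}{\Delta^2}\Big]+c_\beta^2\cos(\varphi_i-\varphi_j)\frac{(1-z)M_iM_j}{\Delta^2}\\&-\frac{z\mu(\kappa_iM_i+\kappa_jM_j)}{2\Delta^2}\Big\}.\end{aligned}\tag{11}$$

Let $\bar D_{ij}$ be the same function with $s_\beta\leftrightarrow c_\beta$. In units of $\bar u\not p\,u$, the Born term is $2\,t^A_et^A_H/s$. In the same units, the two orientations of the higgsino give

$$\frac4{16\pi^2}(t^Bt^A)_e\left[(t^Bt^A)_H\,D(t)-(t^At^B)_H\,\bar D(u)\right].$$

For $e_L^-$ and $\omega^+$, the two wino group factors are $5g^4/16$ and $g^4/16$. Adding the electron vertices, we find

$$\begin{aligned}\frac{\delta_-^{\rm mix}}{\eta c_W^2}={}&2e_F(M_2,\tilde m)-\frac{1-3t_W^2}2e_S(\tilde m,M_2)+\frac{t_W^2(1+t_W^2)}2e_S(\tilde m,M_1)\\&-\frac s2\Big\{5D_{22}(t)-\bar D_{22}(u)+2t_W^2\big[D_{12}(t)-\bar D_{12}(u)\big]+t_W^4\big[D_{11}(t)-\bar D_{11}(u)\big]\Big\},\\
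\frac{\delta_+^{\rm mix}}{\eta t_W^2}={}&2e_S(\tilde m,M_1)-s\big[\bar D_{11}(t)-D_{11}(u)\big].\end{aligned}\tag{12}$$

In each expression $\tilde m$ is the mass of the selectron of the corresponding chirality.

## 3 Test of the one-loop calculation

*Gauge invariance.* At $s=0$ an unsubtracted vertex must not depend on which internal line carries the current. For $h_F$, an integration by parts gives $-\int dz\,z(1-z)[6\ln\Delta_0+2\kappa m_am_b/\Delta_0]$ plus a constant. This is symmetric in $a$ and $b$. The unsubtracted $e_F(m_a,m_b)$ and $e_S(m_b,m_a)$ both give $-\int dz\,z\ln\Delta_0$ plus a constant.

*Decoupling.* All the corrections vanish for large masses. For degenerate stops the leading term of the vertex is $3|A_t|^2h_S=|A_t|^2s/(40m^4)$. This agrees with the coefficients of the operators $\mathcal O_W$ and $\mathcal O_B$ in Ref. [7].

*Unitarity.* Near the wino threshold, $B(\xi_2)\simeq2-\pi\sqrt{1-\xi_2}$. The other functions acquire the same square root from the region $x\simeq y\simeq1/2$. Define $\alpha=2M_2^2/(M_2^2+\mu^2)$ and $\alpha'=2M_2^2/(M_2^2+\tilde m^2)$. Relative to $B$, the square root has coefficient $2$ in $\Pi_F$, $\alpha$ in $h_F$, $\alpha'$ in $e_F$, and $\alpha\alpha'$ in both $sD_{22}$ and $s\bar D_{22}$. Its coefficient in $\delta_-$ is thus

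$$-2\eta c_W^2(1-\alpha)(1-\alpha').$$

It factorizes into a production amplitude and an annihilation amplitude, as unitarity requires. This tests the relative signs and normalizations of the self-energy, both vertices and the boxes.

## 4 Results

### 4.1 Sfermion one-loop effects

Let $R=\sum_fN_c|A_f|^2/\min(m_{fL}^2,m_{fR}^2)$, and define

$$\delta_A=\Big(\frac{\pi^2}8-\frac76\Big)\frac R{16\pi^2}=0.0425\%\times R .$$

For every sfermion spectrum,

$$\begin{aligned}-\eta\left(\tfrac43c_W^2+\tfrac{20}9s_W^2t_W^2\right)&\le\delta^{\tilde f}_-\le\delta_A,\\ -\tfrac{20}9\eta t_W^2-\delta_A&\le\delta^{\tilde f}_+\le2\delta_A .\end{aligned}\tag{13}$$

The constants on the left are $-0.32\%$ and $-0.18\%$.

To prove this, insert $\sum(T_j^3)^2=6$, $\sum Y_j^2=10$ and $0\le\Pi_S\le2/9$ in Eq. (10). The integrand of $h_S$ is positive, increases with $s$ and decreases with both masses. Hence

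$$0\le h_S\le\frac{I_1-I_2}{\min(m_a^2,m_b^2)} .$$

Finally, $0\le c_{f-}\le1$ and $-1\le c_{f+}\le1$, which gives Eq. (13).

For $R=0$ both lower bounds are reached when all sfermions are at threshold. At the same masses, the trilinear term equals $\delta_A$.

For stops with $|X_t|^2=6m^2$ and $y_t=0.85$, we have $\delta_A=0.55\%$. In Ref. [1] the effect of mixing was limited by precision data. That restriction weakens for heavy stops, because their contribution to the $\rho$ parameter decouples at fixed $R$.

### 4.2 Chargino and neutralino one-loop effects

Our main result is that, for all $\mu,M_1,M_2\ge\sqrt s/2$, all phases and all $\tan\beta$,

$$-\frac{32}9\,\eta c_W^2\le\delta_-^\chi\le\frac49\,\eta c_W^2,\tag{14}$$

$$-\frac{16}9\,\eta t_W^2\le\delta_+^\chi\le\Big(3-\frac79t_W^2\Big)\eta .\tag{15}$$

The intervals are $[-0.73\%,\,0.09\%]$ and $[-0.14\%,\,0.74\%]$. Cases A, B and C of Table 1 reach the lower end of Eq. (14) and both ends of Eq. (15). The bounds on $|\delta^\chi_\tau|$ are therefore optimal.

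| Case | Masses equal to $\sqrt s/2$ | $\kappa_{1,2}$ | $\delta_-^\chi$ | $\delta_+^\chi$ |
|---|---|---|---|---|
| A | $M_2$ | any | $-0.73\%$ | $0$ |
| B | $\mu$ | any | $-0.40\%$ | $-0.14\%$ |
| C | $\mu,M_1,M_2$ | $-1$ | $-0.25\%$ | $+0.74\%$ |
| D | $\mu,M_1,M_2$ | $0$ | $-0.31\%$ | $+0.68\%$ |

*Table 1. Values of Eqs. (8) and (9). Masses that are not listed are taken to infinity.*

The self-energies and vertices have opposite signs, so bounding them separately is not enough. We compare both with the single function $B$.

**A positive representation of the vertex.** In $h_F$, put $x=(1-z)\sigma$ and $y=(1-z)(1-\sigma)$. The variable $\Lambda=\Delta_0/(1-z)^2$ increases from $m_a^2$ to infinity. The averages of $\ln(\Delta_0/\Delta)$ and $xys/\Delta$ over $\sigma$ are $B(s/4\Lambda)$ and $J(s/4\Lambda)$.

The logarithm has weight $(1-z)(1+3z)=d(z+z^2-z^3)/dz$. An integration by parts, with no boundary term, turns its $B$ into $J$.

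Set $\rho=m_b/m_a$, $r=z/(1-z)$ and $\nu=2r\rho^2$. Then $\Delta_0\,d\ln\Lambda/dz=m_a^2(1+\nu+\rho^2)$. The coefficient of $m_a^2J/\Delta_0$ in the $z$ integral becomes

$$(z+z^2-z^3)(1+\nu+\rho^2)+(1-z)\big[(1+z)(1-z+z\rho^2)+1-z-2\kappa z\rho\big]=1+\nu+K,$$

where $K=(1-z)^2+z^2\rho^2-2\kappa z(1-z)\rho$. Thus

$$h_F=\int_{m_a^2}^\infty\frac{d\Lambda}\Lambda\,\Omega\,J\Big(\frac s{4\Lambda}\Big),\qquad\Omega=\frac{1+\nu+K}{1+\nu+\rho^2}.\tag{16}$$

With $\Omega$ replaced by 1, this integral is $B(\xi_a)$. We now show that

$$\frac35\min(1,\rho^{-2})\,B(\xi_a)\le h_F\le\max\Big(1,\frac2{1+\rho^2}\Big)B(\xi_a).\tag{17}$$

Since $|\kappa|\le1$, we have

$$\frac{(1-r\rho)^2}{(1+r)^2}\le K\le(1-z+z\rho)^2\le\max(1,\rho^2).$$

The last inequality gives the upper bound in Eq. (17).

For the lower bound, if $\rho^2\le2/3$ then $\Omega\ge1/(1+\rho^2)\ge3/5$. If $\rho^2>2/3$, the denominator of $\Omega$ is at most $(2+\nu)\max(1,\rho^2)$, so it suffices to show $2\nu+5K\ge1$. This is clear for $\nu\ge1/2$. For $\nu<1/2$ we have $r<3/8$ and $r\rho<1/3$, so $K>(16/33)^2>1/5$. This proves Eq. (17).

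Below we write $B_2=B(\xi_2)$ and $B_\mu=B(\xi_\mu)$.

**Lower bound for $\tau=-1$.** We have $\min(1,M_2^2/\mu^2)\ge\xi_\mu$. Equations (5) and (17) then give

$$\frac{32}9-\Pi_F(\xi_2)+2h_F(M_2,\mu)\ge\frac43(2-B_2)+\frac65\xi_\mu B_2\ge\frac{12}5\xi_\mu .$$

By convexity, $\Pi_F(\xi_\mu)\le32\xi_\mu/9$ and $h_F(\mu,M_2)\le2B_\mu\le4\xi_\mu$. The other two negative terms of Eq. (8) therefore have total magnitude at most

$$\left[\tfrac{16}9(1+t_W^4)+2(1-3t_W^2)\right]\xi_\mu\le\tfrac{43}{18}\,\xi_\mu\le\tfrac{12}5\,\xi_\mu .$$

The bino term is positive, so the lower bound in Eq. (14) follows. A higgsino can thus never push the correction beyond the threshold value for a pure wino.

**Upper bound for $\tau=-1$.** Use $\Pi_F\ge\frac85B$ and $0\le h_F(\mu,M_i)\le2B_\mu$. The second, fourth and fifth terms of Eq. (8) sum to at most

$$-\left(\tfrac45-t_W^2-\tfrac15t_W^4\right)B_\mu\le-\tfrac49B_\mu .$$

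If $\mu\ge M_2$, the first and third terms sum to at most $2B_2-\Pi_F(\xi_2)\le4/9$. If $\rho=\mu/M_2<1$, convexity gives $B_2\le\rho^2B_\mu$, and they sum to at most

$$\rho^2\Big(\frac4{1+\rho^2}-\frac85\Big)B_\mu\le\frac35B_\mu .$$

The last step is the inequality $8\rho^4-9\rho^2+3\ge0$. The total is then at most $7B_\mu/45<4/9$. This completes the proof of Eq. (14), which has used no condition on $M_1$.

**Bounds for $\tau=+1$.** The lower bound follows from $h_F\ge0$. For the upper bound, note that $M_i^2/\mu^2\ge\xi_\mu\ge B_\mu/2$. Equation (17) gives

$$h_F(\mu,M_i)\le\frac{4B_\mu}{2+B_\mu}\le1+\frac{B_\mu}2 .$$

Together with $\Pi_F\ge2B-4/9$, this yields

$$\frac{\delta_+^\chi}\eta\le\frac{3+t_W^2}2+\frac29t_W^2+\frac34(1-t_W^2)B_\mu\le3-\frac79t_W^2 .$$

In case C we have $\Omega=1$, and every step is an equality.

The magnitudes of $\delta_-^\chi$ in cases A and B are close to the values 0.72% and about 0.4% found for light charginos in Ref. [3]. For $\tau=+1$ the maximum is about seven times the value quoted in Ref. [1]. It is also more than twice the 0.33% found at neutralino thresholds in Ref. [3]. Case D shows that most of this effect survives at large $\tan\beta$.

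### 4.3 The complete correction

Let $m=\sqrt s/2$, and let $\zeta=x+y$. In the triangles, $s/4\Lambda\le\zeta^2$ and $\zeta m_a^2\le\Delta_0$. Using also $1+\zeta\le1/(2\zeta)+3\zeta/2$, we obtain

$$\begin{aligned}0&\le e_S\le\int_0^1d\zeta\,\zeta B(\zeta^2)=1-I_1<0.27,\\ 0&\le e_F\le1-I_1+\int_0^1d\zeta\,(1+\zeta)J(\zeta^2)\le\tfrac12(3+I_1)<1.87 .\end{aligned}\tag{18}$$

For the boxes, put $d=1-4xy$. At fixed $\zeta$, the average of $1/d$ is $1+J(\zeta^2)$, and that of $1/d^2$ is $(2\zeta)^{-1}\partial_\zeta[\zeta^2(1+J(\zeta^2))]$. Equation (6) then gives

$$\int\frac{d^3x}{d^2}=\frac12,\qquad\int d^3x\,\frac z{d^2}=\frac38-\frac{\pi^2}{32},\qquad\int d^3x\,\frac{2z}d=\frac{3\pi^2}{16}-\frac74 .\tag{19}$$

Since $t\le0$, we have $\Delta\ge m^2d+zw|t|$. The coefficient of $s_\beta^2$ in the first term of $sD_{ij}$ therefore lies between 0 and

$$4\int d^3x\Big[\frac{2z}d+\frac{1+z}{d^2}\Big]=\frac{5\pi^2}8-\frac72<2.67 .$$

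For the mass terms we use the projective invariance of Feynman integrals [11] and rescale $x_n\to x_n/m_n$. Put $U=\sum x_n/m_n$ and $V=\sum x_nm_n$. The rescaling has four effects:

- The integral acquires a factor $1/\prod m_n$.
- The sum $\sum x_nm_n^2$ in $\Delta$ becomes $UV$.
- Each product $x_nx_{n'}$ in $\Delta$ is divided by $m_nm_{n'}$.
- A factor $z$ in the numerator becomes $z/(\mu U)$.

The Cauchy–Schwarz inequality gives $UV\ge1$, so the rescaled $\Delta$ is at least $d$. Hence

$$s\int d^3x\,\frac{M_iM_j}{\Delta^2}\le2,\qquad s\int d^3x\,\frac{z\mu M_i}{\Delta^2}\le4\int d^3x\,\frac{z\,m^2}{\mu M_j\tilde m\,U\,d^2}.$$

For $i=j$ we have $\mu M_j\tilde mU\ge m^2$, and the last expression is below 0.27. For $i\ne j$ we have $\mu M_j\tilde mU\ge m^2(z+w)$, and it is at most 1 by the symmetry $z\leftrightarrow w$. Extremizing over $\beta$ gives

$$-0.27<sD_{ii}<2.77,\qquad-2.42<sD_{12}<3.39,\tag{20}$$

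and the same holds for $\bar D$.

Inserting Eqs. (18) and (20) in Eq. (12), we find $-1.86\%<\delta_-^{\rm mix}<1.60\%$ and $-0.25\%<\delta_+^{\rm mix}<0.29\%$. The heavy Higgs term is negative, with $|\delta_-^H|<0.03\%$ and $|\delta_+^H|<0.01\%$. Adding all the terms, we obtain at every angle

$$-3.0\%<\delta_-<1.7\%+\delta_A,\qquad-0.6\%-\delta_A<\delta_+<1.1\%+2\delta_A .\tag{21}$$

These bounds ignore the cancellation between boxes and vertices, and they are not optimal.

### 4.4 CP-violating effects

Here we keep only the chargino and neutralino loops, as in Ref. [1]. Define

$$\mathcal A_\tau=\left|\frac{M_\tau^{-0}-M_\tau^{0+}}{M_\tau^{-0}+M_\tau^{0+}}\right| .$$

Let $m$ now be the smallest of $\mu,M_1,M_2$, with $\xi=s/4m^2<1$, and let $E(\xi)=\vartheta\tan\vartheta-B/2$. Then

$$\mathcal A_+\le\eta\sin2\beta\Big[E+\frac{1+t_W^2}4(B+E)\Big],\qquad\mathcal A_-\le\frac\eta2\sin2\beta\,(B+E).\tag{22}$$

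The first bound is attained for $\mu=M_1=M_2$ and $\varphi_2=-\varphi_1=\pi/2$. Table 2 gives the values.

| $\xi$ | 1/4 | 1/2 | 3/4 | 9/10 |
|---|---|---|---|---|
| Maximum of $\mathcal A_+/\sin2\beta$ | 0.09% | 0.24% | 0.57% | 1.23% |
| Bound on $\mathcal A_-/\sin2\beta$ | 0.05% | 0.13% | 0.30% | 0.58% |

*Table 2. Values of Eq. (22).*

To derive Eq. (22), let $j$ be the electron current and $\epsilon$ the transverse polarization vector. The Born amplitudes in Eqs. (2.2) and (3.1) of Ref. [2] reduce in our limit to

$$|M_\tau^{-0}|=b_\tau\,\frac{m_W|j\cdot\epsilon^*|}s,\qquad b_+=g'^2,\quad b_-=\tfrac12(3g^2+g'^2).$$

At first order in $m_W$, the CP-odd part is that of $e^-e^+\to W^-\omega^+$. The remainder in the equivalence theorem involves only loops without Higgs insertions, and these do not depend on the phases.

We therefore need the effective action at second order in $H$. Write each propagator as $(\not P+m_a)G$, with $G=(P^2-m_a^2+\frac12\sigma F)^{-1}$. Only the term with two mass insertions depends on the phase. For a gaugino of mass $M$, its CP-odd part is, up to a common sign,

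$$\tfrac12\mu M\sin2\beta\sin\varphi\;{\rm Tr}\big[\gamma_5G_\psi\Phi\,G_\chi\Phi^\dagger\big],\qquad\Phi^A=\sqrt2\,t^AH .\tag{23}$$

The Dirac trace needs two factors of $\sigma F$, and $\frac14{\rm tr}[\gamma_5\,\sigma F\,\sigma F']=\pm2iF_{\mu\nu}\tilde F'^{\mu\nu}$. Both gauge bosons thus enter through $\sigma F$, and only scalar four-point integrals remain. In the centre-of-mass frame, $F\tilde F'$ gives $\pm is$ times the scalar product of the two polarizations.

In Eq. (23), $\Phi$ carries the vacuum expectation value and $\Phi^\dagger$ creates $\omega^+$. The electron current couples to $N=n_3T^3+n_0Y$, where $n_3=g^2T_e^3$ and $n_0=g'^2Y_e$. Put $n_\pm=(n_0\pm n_3)/2$, and define $C_k=s\mu M\int d^3x/\Delta_k^2$ with

$$\begin{aligned}\Delta_1&=(x+y+z)\mu^2+wM^2-xys,\\\Delta_2&=(x+y+z)\mu^2+wM^2-x(y+w)s,\\\Delta_3&=(x+y)\mu^2+(z+w)M^2-x(y+w)s .\end{aligned}$$

A prime denotes $\mu\leftrightarrow M$. Table 3 lists the six ways of attaching $N$ and $W$. The wino column follows from $T^aXT^a=\frac12{\rm tr}X-\frac14X$, with generators on the gaugino line acting as commutators.

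| Higgsino line | Gaugino line | Integral | Bino ($\times g'^2/2$) | Wino ($\times2g^2$) |
|---|---|---|---|---|
| $W,N$ | – | $C_1$ | $n_+$ | $-n_+/4$ |
| $N,W$ | – | $C_2$ | $n_-$ | $-n_-/4$ |
| $N$ | $W$ | $C_3$ | 0 | $-n_0/2$ |
| $W$ | $N$ | $C_3'$ | 0 | 0 |
| – | $W,N$ | $C_1'$ | 0 | $n_3/2$ |
| – | $N,W$ | $C_2'$ | 0 | $-n_3/2$ |

*Table 3. Group factors. Insertions are ordered starting from the vacuum expectation value.*

Summing the entries gives

$$\begin{aligned}\mathcal A_\tau=\frac{\eta\sin2\beta}{b_\tau}\,\Big|&\sin\varphi_2\Big[n_3(C_1'-C_2')-n_0C_3-\tfrac12(n_+C_1+n_-C_2)\Big]_{M=M_2}\\&+\tfrac12t_W^2\sin\varphi_1\big[n_+C_1+n_-C_2\big]_{M=M_1}\Big| .\end{aligned}\tag{24}$$

Now apply the rescaling of Sec. 4.3. Since $UV\ge1$ and $\mu M/\prod m_n\le1/m^2$, each $C_k$ and $C_k'$ is at most its value at $\mu=M=m$. At that point the integrals are evaluated as in Eq. (19):

$$C_1=2\xi\int_0^1d\zeta\,\zeta^2\big[1+J(\xi\zeta^2)\big]=B,\qquad C_2=C_3=\xi(1+J)-\tfrac12B=E .$$

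For $\tau=+1$ we have $n_3=0$ and $|n_0|=b_+$. This gives the first bound in Eq. (22) and its case of equality. For $\tau=-1$, the triangle inequality gives

$$\mathcal A_-\le\frac{\eta\sin2\beta}{3+t_W^2}\Big\{\Big[1+\frac{(1+t_W^2)^2}4\Big]B+\Big[1+t_W^2+\frac{1-t_W^4}4\Big]E\Big\}.$$

Each square bracket is at most $(3+t_W^2)/2$, which proves the second bound.

The 0.1% estimate of Refs. [1,3] is therefore not a general limit. We have not imposed constraints from electric dipole moments. These weaken as the masses grow, whereas Eq. (22) depends on the masses only through $\xi$.

## 5 Conclusion

For heavy superpartners below threshold, the benchmark estimates of Ref. [1] can be replaced by bounds over the whole parameter space. The largest chargino and neutralino corrections to $M^{00}_\tau$ have magnitude $\frac{32}9\eta c_W^2=0.73\%$ for $\tau=-1$ and $(3-\frac79t_W^2)\eta=0.74\%$ for $\tau=+1$. Sfermions without mixing give at most 0.32%, and the complete correction obeys Eq. (21). The CP asymmetry for right-handed electrons reaches $1.2\%\times\sin2\beta$ at 95% of the threshold energy.

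These statements hold at one loop and at leading order in $m_W$. For a finite superpartner mass $m$, the formulas require $1-\xi\gg m_W/m$. Closer to threshold, mass splittings and Coulomb corrections must be included. Bounds at finite $m_W$, and the optimal constants in Eq. (21), remain open.

## References

1. K. Hagiwara, S. Kanemura and Y. Umeda, hep-ph/0408149.
2. S. Alam, K. Hagiwara, S. Kanemura, R. Szalapski and Y. Umeda, Phys. Rev. D **62** (2000) 095011, hep-ph/0002066.
3. K. Hagiwara, S. Kanemura, M. Klasen and Y. Umeda, hep-ph/0212135.
4. A. B. Lahanas and V. C. Spanos, hep-ph/9504340; A. Arhrib, J.-L. Kneur and G. Moultaka, Phys. Lett. B **376** (1996) 127; A. A. Barrientos Bendezú, K.-P. O. Diener and B. A. Kniehl, Phys. Lett. B **478** (2000) 255; N. Liu and L. Wu, arXiv:1705.02534.
5. T. Hahn, hep-ph/0007062.
6. M. Beccaria, F. M. Renard and C. Verzegnassi, hep-ph/0304175; G. J. Gounaris and F. M. Renard, arXiv:1309.3177.
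7. B. Henning, X. Lu and H. Murayama, arXiv:1404.1058.
8. R. Huo, arXiv:1509.05942; S. Kraml, A. Lessa, S. Prakash and F. Wilsch, arXiv:2506.05201.
9. K. Harigaya, K. Ichikawa, A. Kundu, S. Matsumoto and S. Shirai, arXiv:1504.03402.
10. J. M. Cornwall, D. N. Levin and G. Tiktopoulos, Phys. Rev. D **10** (1974) 1145; M. S. Chanowitz and M. K. Gaillard, Nucl. Phys. B **261** (1985) 379. For the symmetric-phase treatment of diboson production, see R. Franceschini, G. Panico, A. Pomarol, F. Riva and A. Wulzer, arXiv:1712.01310.
11. H. Cheng and T. T. Wu, *Expanding Protons: Scattering at High Energies* (MIT Press, 1987).
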